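\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\gl}{{\sf GL}}
\newcommand{\glp}{{\sf GLP}}
\newcommand{\zfc}{{\rm ZFC}}
\newcommand{\gch}{{\rm GCH}}
\newcommand{\dom}{\mathop{\rm dom}}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\Reg}{{\rm Reg}}
\newcommand{\Cof}{{\rm Cof}}
\newcommand{\Add}{{\rm Add}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\down}{{\downarrow}}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathfrak F}
\newcommand{\mah}{\tau_{\sf Mah}}
\newcommand{\nm}{\tau_{\sf nm}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{question}{Question}

\title{Strong Completeness for the Mahlo Topology\\ and the Provability Logics of Normal Measures}
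\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aguilera and Fern\'andez-Duque proved that the provability logic $\gl$ is strongly complete for generalized Icard spaces. They asked for a natural space that has this property for uncountable languages, and noted that the strength of completeness was unknown for the Mahlo topology and for the normal measure topology.

We show it consistent, relative to a cardinal with $o(\kappa)=\kappa$, that every scattered space is the image under a $d$-map of a set of ordinals open in the Mahlo topology. In this model $\gl$ is strongly complete for the Mahlo topology in languages of every cardinality.

We then classify the logics of the normal measure topology. As long as $o(\alpha)<\alpha$ for all measurable $\alpha$, its logic is Kripke complete. Conversely, given enough measurable cardinals, every consistent Kripke complete extension of $\gl$ can be forced to be the logic of an interval of ordinals. The completeness of $\gl$ itself is equiconsistent with the existence of measurable cardinals of every finite order. The same forcing shows that, under $\gch$, the only restrictions on the Mitchell order at $\kappa$ are that it is well-founded, has at most $\kappa^{++}$ elements, and gives each at most $\kappa^+$ predecessors.
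\end{abstract}

\section{Introduction}

Provability logic treats the provability predicate of a formal theory as a modal operator $\Box$. Its basic system $\gl$ adds to classical propositional logic the rule of necessitation and the axioms
\[
\text{\bf K: }\ \Box(\varphi\to\psi)\to(\Box\varphi\to\Box\psi)
\qquad\qquad
\text{\bf L\"ob: }\ \Box(\Box\varphi\to\varphi)\to\Box\varphi .
\]
K.~Segerberg \cite{seg} showed that $\gl$ is the logic of finite trees, and L.~Esakia \cite{esakia} that it is the logic of scattered spaces when $\Diamond$ is read as the derived set operator. M.~Abashidze \cite{aba} and A.~Blass \cite{blass} found that one ordinal with the interval topology suffices. J.~P.~Aguilera and D.~Fern\'andez-Duque \cite{afd} strengthened this to \emph{strong} completeness: every consistent set of formulae in a countable language is satisfied on a fixed ordinal, and likewise on every generalized Icard space of large enough rank. We take up two problems from the last section of their article.

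The first asks for a natural space for which $\gl$ is strongly complete when the language is uncountable. The interval topology works for $\aleph_1$ variables \cite{gz2}. However, M.~Golshani, G.~Stepanov and R.~Zoghifard \cite{gsz} showed that each Icard topology on the ordinals, and each Icard refinement of the club topology, fails once the language is large enough. They obtained positive results for bouquet spaces designed for the purpose. The club topology fails already for countable languages (see \cite{gz}). The next canonical topology on the ordinals is the Mahlo topology, for which Golshani \cite{gol} recently proved that ordinary completeness is consistent. From the same hypothesis we obtain a model in which the Mahlo topology maps onto \emph{every} scattered space, so that $\gl$ is strongly complete for it in \emph{every} language (Theorem \ref{TheoMahlo}). The proof uses a forcing theorem of J.~Witzany \cite{wit}, as does Golshani's. He applies it to linear orders, and we apply it to a family of directed orders that is universal for scattered spaces.

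The second problem concerns the topology given by the normal measures, introduced by Blass. He observed that $\gl$ can be complete for it only if there are measurable cardinals of every finite Mitchell order. Even these do not suffice, since a linear Mitchell order validates ${\sf GL.3}$ (see \cite{as}). Golshani and Zoghifard \cite{gz} forced completeness from infinitely many strong cardinals, using O.~Ben-Neria's work on the Mitchell order \cite{bn1,bn2}, and asked for its exact strength. We show that Blass's lower bound is exact (Corollary \ref{CorEqui}). This is one case of a classification. If $o(\alpha)<\alpha$ for all measurable $\alpha$, the logic of this topology is Kripke complete, and every consistent Kripke complete extension of $\gl$ can occur (Theorem \ref{TheoClass}).

To obtain a prescribed logic one has to control the Mitchell order at all cardinals of an interval simultaneously. The forcing that does so also handles orders of the largest possible size. Witzany \cite{wit2} \emph{embedded} arbitrary well-founded orders of size $\kappa^+$ into the Mitchell order at $\kappa$, and Ben-Neria \cite[Question 1]{bn2} asked whether they can be realized exactly. Theorem \ref{TheoMitchell} realizes every order that $\gch$ allows, including those of size $\kappa^{++}$.

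The tools for this part have a history. Nonstationary support, and generics that code themselves by destroying stationary sets, are due to S.-D.~Friedman and M.~Magidor \cite{fm}. Products with nonstationary support, analysed by J.~D.~Hamkins's gap forcing theorem in place of a core model, were used by E.~Kaplan \cite{kap} and in \cite{akp}. Here the self-coding generics code no new subsets of $\kappa$. They are subsets of $\kappa^+$ whose presence in a model decides which normal measures it has.

\subsection*{Outline}
Sections \ref{SecMeas} and \ref{SecTopo} collect the background on normal measures and on topological semantics. Section \ref{SecTail} introduces \emph{tail spaces}, and Section \ref{SecMahlo} uses them to prove strong completeness for the Mahlo topology. Section \ref{SecProd} develops products with nonstationary support, and Section \ref{SecNM} contains the results on normal measures. Some open questions close the article.

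\section{Normal measures}\label{SecMeas}

We use \cite{jech} as a general reference. If $U$ is a normal measure on $\alpha$, then $j_U\colon V\to M_U$ is its ultrapower embedding and $[f]_U=j_U(f)(\alpha)$. The \emph{Mitchell order} is given by $W\lhd U$ iff $W\in M_U$. It is a well-founded strict partial order. We write ${\lhd}(\alpha)$ for the set of normal measures on $\alpha$ with this order, and $o(\alpha)$ for its height. The following facts are standard.

\begin{lemma}\label{LemmBasic}
Let $U$ be a normal measure on $\alpha$.
\begin{enumerate}[(i)]
\item $M_U$ is closed under $\alpha$-sequences. Its normal measures on $\alpha$ are the $W\lhd U$, and it computes $[f]_W$ correctly for these $W$ and all $f\colon\alpha\to V_\alpha$. In particular, $o(\alpha)^{M_U}$ is the rank of $U$.
\item Each subset of $\alpha^+$ in $M_U$ is $[f]_U$ for some $f\colon\alpha\to V_\alpha$. Hence $\wp(\alpha^+)\cap M_W\subset M_U$ whenever $W\lhd U$.
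\item Under $\gch$, ${\lhd}(\alpha)$ has at most $\alpha^{++}$ elements, each with at most $\alpha^+$ predecessors. A forcing extension with no new subsets of $\alpha^+$ has the same ${\lhd}(\alpha)$ and the same values $[f]_U$ for $f\colon\alpha\to V_\alpha$.
\end{enumerate}
\end{lemma}

A \emph{linear model} is a model of $\zfc+\gch$ in which every ${\lhd}(\alpha)$ is linearly ordered. There, $U^\alpha_\xi$ denotes the normal measure on $\alpha$ of rank $\xi$.

\begin{theorem}[Mitchell \cite{mit}; see {\cite[Chapter 19]{jech}}]\label{TheoInner}
There is a linear inner model $L[\mathcal U]$ such that $o(\alpha)^{L[\mathcal U]}=\min\big(o(\alpha),(\alpha^{++})^{L[\mathcal U]}\big)$ for all $\alpha$.
\end{theorem}

A poset is \emph{$\nu$-closed} if its decreasing sequences of length at most $\nu$ have lower bounds. The meaning of \emph{${<}\nu$-closed} is analogous. We need the following case of the gap forcing theorem.

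\begin{theorem}[Hamkins \cite{ham}]\label{TheoGap}
Assume $\gch$ and let $\mu$ be regular. Let $V^*$ be an extension of $V$ by $\Add(\mu,1)$ followed by a $\mu^+$-closed forcing. If $W$ is a normal measure on some $\alpha>\mu$ in $V^*$, then $W\cap V\in V$ and $j_W(V)\subset V$.
\end{theorem}

Here $j_W(V)$ stands for $\bigcup_\gamma j_W(V_\gamma)$. We also use the L\'evy--Solovay theorem: after forcing of size less than $\alpha$, the normal measures on $\alpha$ are those generated by the old ones, and their ultrapower embeddings extend the old ones.

\section{Topological interpretation of provability logic}\label{SecTopo}

In a topological space, variables are interpreted by arbitrary subsets and $\Diamond$ by the derived set operator $d$. The \emph{logic} of a space is the set of formulae, in countably many variables, that are true everywhere under every valuation. It contains $\gl$ when the space is scattered. We say that $\gl$ is \emph{strongly complete} for a space, in a given language, if every consistent set of formulae of that language is true at some point under some valuation.

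A \emph{frame} is a well-founded strict partial order $(P,\prec)$, in which $\Diamond\varphi$ holds at $p$ iff $\varphi$ holds at some $q\prec p$. We write $\down p=\{q:q\prec p\}$ and call $\down p\cup\{p\}$ the \emph{cone} of $p$. An extension of $\gl$ is \emph{Kripke complete} if it is the logic of a class of frames. It has the \emph{finite model property} if the frames can be taken finite.

A \emph{$d$-map} is a continuous open map with discrete fibres. Such a map $f$ satisfies $f^{-1}(dA)=df^{-1}(A)$ (see \cite{bg}). So if a valuation is pulled back along $f$, the same formulae hold at $y$ and at $f(y)$. This applies in particular to the inclusion of an open subspace.

The next lemma is the bouquet construction of \cite{sheh,afd,gsz}.

\begin{lemma}\label{LemmBouquet}
Every consistent set of formulae, in any language, is satisfied in a scattered space.
\end{lemma}

\proof
Let $\Gamma$ be maximal consistent. If $e\subset\Gamma$ is finite and $\Diamond\psi\in\Gamma$, then $\Gamma$ contains $\Diamond\big(\psi\wedge\bigwedge_{\Box\varphi\in e}(\varphi\wedge\Box\varphi)\big)$. By Segerberg's theorem there is a model $T_{e,\psi}$ on a finite frame in which $\psi$ holds somewhere and each $\varphi$ with $\Box\varphi\in e$ holds everywhere. Take the disjoint sum of these models, with downward closed sets open. Add a point $r$ that satisfies exactly the variables in $\Gamma$, with basic neighborhoods $\{r\}\cup\bigcup\{T_{e',\psi}: e'\supset e,\ \Diamond\psi\in\Gamma\}$. The space is scattered, and $\Diamond\psi$ holds at $r$ iff it belongs to $\Gamma$. Hence $r$ satisfies $\Gamma$.
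\endproof

\subsection{The Mahlo topology}

The \emph{derived topology} of $\tau$ is generated by $\tau$ and all sets $d_\tau A$. The derived topology of the interval topology is the club topology, whose derived set operator is
\[
\Tr(A)=\{\beta:{\rm cf}(\beta)>\omega\text{ and }A\cap\beta\text{ is stationary in }\beta\}.
\]
The derived topology of the club topology is the \emph{Mahlo topology} $\mah$ (see \cite{bg}). Thus the punctured $\mah$-neighborhoods of a regular uncountable $\alpha$ generate the same filter on $\alpha$ as the clubs together with the sets $\Tr(S)\cap\alpha$, for $S$ stationary in $\alpha$.

\subsection{The normal measure topology}

A set $A$ of ordinals is open in the \emph{normal measure topology} $\nm$ if, for every measurable $\alpha\in A$, the set $A\cap\alpha$ belongs to all normal measures on $\alpha$. Initial segments are open, so $\nm$ is scattered.

\begin{lemma}
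In $\nm$, $\alpha\in dA$ iff $A\cap\alpha$ belongs to some normal measure on $\alpha$.
\end{lemma}

\proof
Let $A'$ be the class of $\alpha$ with the latter property. Clearly $A'\subset dA$. If $A'\cap\alpha\in U$, then $M_U$ has a normal measure containing $A\cap\alpha$, so $A''\subset A'$. Consequently, if $\alpha\notin A'$, then $\{\alpha\}\cup(\alpha\setminus(A\cup A'))$ is open, and $\alpha\notin dA$.
\endproof

Let $\FF_\alpha$ be the frame obtained by adding $\alpha$ to ${\lhd}(\alpha)$ as a greatest element. For a set $A$ of ordinals put
\[
\widehat A=\{U\in{\lhd}(\alpha):A\cap\alpha\in U\}\cup(A\cap\{\alpha\}),
\]
and call the sets $\widehat A$ \emph{admissible}. The following translation is implicit in \cite{blass,gz}.

\begin{lemma}\label{LemmHat}
Let $\alpha$ be measurable. The map $A\mapsto\widehat A$ preserves complements and unions of fewer than $\alpha$ sets, and $\widehat{dA}=\Diamond\widehat A$. If $|{\lhd}(\alpha)|<\alpha$, then every subset of $\FF_\alpha$ is admissible, so the same sets of formulae are satisfiable at $\alpha$ in $\nm$ and at the top of $\FF_\alpha$.
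\end{lemma}

\proof
The first claim holds because the measures are $\alpha$-complete ultrafilters. By \L o\'s's theorem and Lemma \ref{LemmBasic}, $dA\cap\alpha\in U$ iff $A\cap\alpha\in W$ for some $W\lhd U$. Together with the previous lemma this gives $\widehat{dA}=\Diamond\widehat A$. Finally, admissible sets separate the points of $\FF_\alpha$. So if there are fewer than $\alpha$ points, all singletons, and then all subsets, are admissible.
\endproof

\begin{prop}\label{PropKripke}
Let $Z$ be $\nm$-open and suppose that $o(\alpha)<\alpha$ for every measurable $\alpha\in Z$. Then the logic of $Z$ is Kripke complete. If all these $o(\alpha)$ are finite, it has the finite model property.
\end{prop}

\proof
Let $\varphi$ be true at $\alpha\in Z$ under some valuation. We need a frame that satisfies $\varphi$ and validates the logic of $Z$. If $\alpha$ is not measurable, one point will do. Otherwise transfer the valuation to $\FF_\alpha$ by Lemma \ref{LemmHat}. Define the \emph{type} $t(x)$ of $x\in\FF_\alpha$ recursively as the pair consisting of the set of variables of $\varphi$ true at $x$ and the set $t[\down x]$.

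The set $T$ of types is a frame, where the predecessors of $t(x)$ are the members of $t[\down x]$. The map $t$ preserves truth under pulled back valuations, so $T$ satisfies $\varphi$. As $\alpha$ is inaccessible and $o(\alpha)<\alpha$, we have $|T|<\alpha$, and $T$ is finite if $o(\alpha)$ is.

By induction on $s\in T$, the set $t^{-1}(s)$ is admissible. Indeed, it is the intersection of a Boolean combination of the variables with
\[
\bigcap_{s'\prec s}\Diamond t^{-1}(s')\ \cap\ \Box\bigcup_{s'\prec s}t^{-1}(s').
\]
Hence every valuation on $T$ pulls back to an admissible one. Since $\widehat Z=\FF_\alpha$, a formula valid on $Z$ holds throughout $\FF_\alpha$ under admissible valuations, and so is valid on $T$.
\endproof

\section{Tail spaces}\label{SecTail}

\begin{defi}[Tail space]
The \emph{tail space} of a frame $P$ is the set $P$ with the topology in which the basic neighborhoods of $p$ are the sets
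\[
N(p,e)=\{p\}\cup\{q\prec p: e\subset\down q\},\qquad e\subset\down p\text{ finite}.
\]
\end{defi}

These sets are open, since $N(q,e)\subset N(p,e)$ for $q\in N(p,e)$. Note that $p$ is isolated if $\down p$ is empty or has a maximal element.

\begin{lemma}\label{LemmSub}
Let $Q\subset P$. Suppose that $\down q\setminus Q$ is the same set $B$ for all $q\in Q$, and that $B$ is empty or has a maximal element. Then the tail space of $Q$ is an open subspace of the tail space of $P$.
\end{lemma}

\proof
If $q$ is minimal in $Q$, then $\down q=B$, so $q$ is isolated in both spaces. Otherwise fix $a\in Q\cap\down q$. All of $B$ lies below $a$. So whenever $a\in e$, the set $N(q,e)$ of $P$ equals the set $N(q,e\cap Q)$ of $Q$.
\endproof

\begin{defi}\label{DefUniv}
For an infinite cardinal $\lambda$ we define frames $P(\lambda,\xi)$ with a greatest element $\top$, by recursion on $\xi$. Let $P(\lambda,0)=\{\top\}$. For $\xi>0$ and each finite $e\subset\lambda$, let $Q_e$ be a disjoint sum of $\lambda$ copies of $P(\lambda,\eta)$ for every $\eta<\xi$. To form $P(\lambda,\xi)$, take the disjoint union of the $Q_e$, place all of $Q_e$ below all of $Q_{e'}$ whenever $e\subsetneq e'$, and add $\top$ above everything.
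\end{defi}

This definition is absolute, and $|P(\lambda,\xi)|\leq\lambda+|\xi|$. By Lemma \ref{LemmSub}, each of the copies is an open subspace of $P(\lambda,\xi)$. The elements above the top of a copy in $Q_e$ form the set
\[
R_e=\{\top\}\cup\bigcup_{e'\supsetneq e}Q_{e'},
\]
and these sets are a neighborhood base at $\top$.

Below, \emph{rank} in a scattered space means Cantor--Bendixson rank. A point of rank $\xi$ has an open neighborhood whose other points have smaller rank, and each of its neighborhoods contains points of every smaller rank.

\begin{prop}\label{PropUniv}
Let $X$ be a scattered space with $2^{|X|}\leq\lambda$, and let $x\in X$ have rank $\xi$. For every open $O\ni x$ there is a $d$-map $g$ from the tail space of $P(\lambda,\xi)$ into $O$ with $g(\top)=x$.
\end{prop}

\proof
By induction on $\xi$. If $\xi=0$, then $x$ is isolated and the claim is clear. Otherwise shrink $O$ so that its other points have rank less than $\xi$. List the open neighborhoods of $x$ as $(O_\gamma)_{\gamma<\lambda}$ and put $O_e=O\cap\bigcap_{\gamma\in e}O_\gamma$. The set $O_e\setminus\{x\}$ consists of the points of $O_e$ of rank less than $\xi$, so it is open.

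For each $e$ and each $\eta<\xi$, map the $\lambda$ copies of $P(\lambda,\eta)$ in $Q_e$ into $O_e\setminus\{x\}$ by the induction hypothesis. Do this so that every point of $O_e$ of rank $\eta$ is the image of the top of some copy. Let $g(\top)=x$.

The copies are disjoint open sets and $g^{-1}(x)=\{\top\}$, so only continuity and openness at $\top$ remain to be checked. Since $g[Q_e]=O_e\setminus\{x\}$, we have $g[R_e]=\bigcup_{e'\supsetneq e}O_{e'}$. This is an open neighborhood of $x$ contained in $O_e$, which proves both.
\endproof

\section{Strong completeness for the Mahlo topology}\label{SecMahlo}

We now transfer tail spaces to the ordinals. Let $\mathcal S=(\mathcal S_\alpha)_{\alpha\leq\kappa}$, where $\mathcal S_\alpha$ is a set of normal measures on $\alpha$. Call $\mathcal S$ \emph{closed} if $j_U(\mathcal S)_\alpha\subset\mathcal S_\alpha$ for all $\alpha$ and all $U\in\mathcal S_\alpha$, and write $W\lhd_{\mathcal S}U$ for $W\in j_U(\mathcal S)_\alpha$. A \emph{separating family} for $\mathcal S_\alpha$ consists of sets $X_W\subset\alpha$ such that $X_W\in U$ iff $W=U$, for $W,U\in\mathcal S_\alpha$. Let $\Reg(\alpha)$ be the set of regular cardinals below $\alpha$.

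We use the construction of \cite[Theorem 1]{wit}, in the level-by-level form recorded in \cite[Section 3]{gol}.

\begin{theorem}[Witzany]\label{TheoWit}
Assume $\gch$. Let $\mathcal S$ be closed and let each $\mathcal S_\alpha$ have a separating family. There is a forcing extension, preserving cofinalities and $\gch$, in which the following hold whenever $0<|\mathcal S_\alpha|<\alpha$ and $(X_W)_{W\in\mathcal S_\alpha}$ is a separating family of subsets of $\Reg(\alpha)$ from the ground model.
\begin{enumerate}[(i)]
\item The $X_W$ form a maximal antichain of stationary subsets of $\Reg(\alpha)$.
\item If $S\subset X_W$ is stationary, then $\Tr(S)\cap\Reg(\alpha)$ and $\bigcup\{X_U:W\lhd_{\mathcal S}U\}$ agree modulo a nonstationary set.
\item If $S\subset\alpha\setminus\Reg(\alpha)$ is stationary, then $\Reg(\alpha)\setminus\Tr(S)$ is nonstationary.
\end{enumerate}
\end{theorem}

The case of a linear order in the next lemma is due to Golshani \cite{gol}.

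\begin{lemma}\label{LemmTransfer}
Let $V$ be a linear model and let $\kappa$ be the least measurable cardinal with $o(\kappa)\geq\kappa$. Let $P=(\kappa,\prec)$ be a frame with least element $0$ such that $\eta\prec\xi$ implies $\eta<\xi$. In some extension preserving cofinalities and $\gch$, the set $O=\{\alpha<\kappa:o^V(\alpha)\neq0\}$ is $\mah$-open, and $o^V$ is a $d$-map from $O$ onto the subspace $P\setminus\{0\}$ of the tail space of $P$.
\end{lemma}

\proof
Write $o$ for $o^V$. For $\alpha<\kappa$ let $\mathcal S_\alpha=\{U^\alpha_\xi:\xi\prec o(\alpha)\}$, and let $\mathcal S_\kappa=\varnothing$. If $U=U^\alpha_\xi\in\mathcal S_\alpha$, then $\xi<\alpha$ is fixed by $j_U$, so $j_U(\mathcal S)_\alpha=\{U^\alpha_\eta:\eta\prec\xi\}$. Thus $\mathcal S$ is closed, and $\lhd_{\mathcal S}$ corresponds to $\prec$. Let $E_\xi$ be the set of inaccessible $\beta<\kappa$ with $o(\beta)=\xi$. The sets $E_\xi\cap\alpha$ give a separating family for $\mathcal S_\alpha$. No $E_\xi$ is empty, because $o(\kappa)\geq\kappa$. Pass to the extension of Theorem \ref{TheoWit}.

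Fix $\alpha\in O$ and let $p=o(\alpha)$. For finite nonempty $e\subset\down p$ put
\[
E(e)=\alpha\cap\bigcup\{E_q:q\prec p,\ e\subset\down q\}.
\]
We claim that the sets $\{\alpha\}\cup(C\cap E(e))$, for $C$ club in $\alpha$, generate the $\mah$-neigh\-bor\-hood filter of $\alpha$.

A set of regular cardinals can be stationary only in a regular cardinal. So by (ii), $E(e)$ agrees with $\alpha\cap\bigcap_{a\in e}\Tr(E_a)$ on a club, and our sets are neighborhoods. Conversely, let $S\subset\alpha$ be stationary. By (i), $S$ has a stationary subset contained either in some $E_a$ with $a\prec p$ or in $\alpha\setminus\Reg(\alpha)$. In the first case $\Tr(S)$ contains $E(\{a\})$ modulo a nonstationary set, by (ii). In the second it contains $E(\{0\})$ modulo a nonstationary set, by (iii). This proves the claim.

These neighborhoods lie in $O$, so $O$ is open. Each $E_q$ with $q\prec p$ is stationary in $\alpha$, so $o$ maps $\{\alpha\}\cup(C\cap E(e))$ onto $N(p,e)$, and only $\alpha$ is sent to $p$. Hence $o$ is continuous and open, with discrete fibres.
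\endproof

\begin{theorem}[Strong completeness]\label{TheoMahlo}
If a measurable cardinal with $o(\kappa)\geq\kappa$ is consistent, then so is $\zfc+\gch$ together with the following statements.
\begin{enumerate}[(i)]
\item Every scattered space is the image of a $\mah$-open set of ordinals under a $d$-map.
\item For every cardinal $\lambda$ and all large enough $\theta$, $\gl$ in $\lambda$ variables is strongly complete for $(\theta,\mah)$.
\end{enumerate}
\end{theorem}

\proof
By Theorem \ref{TheoInner} we may work in a linear model, with $\kappa$ as in Lemma \ref{LemmTransfer}. Let $P$ be the disjoint sum of $\kappa$ copies of $P(\lambda,\xi)$ for all $\lambda,\xi<\kappa$, with a least element added. Each summand has size less than $\kappa$. Listing the summands one after another, each in a well-order extending its own order, we may assume that $P=(\kappa,\prec)$ is as in Lemma \ref{LemmTransfer}. By Lemma \ref{LemmSub}, the summands are open in the tail space of $P$. In the extension given by Lemma \ref{LemmTransfer}, $\kappa$ is still inaccessible. We show that $V_\kappa$ of the extension is the required model.

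Let $X$ be a scattered space in this model, and choose an infinite $\lambda<\kappa$ with $2^{|X|}\leq\lambda$. Assign to each $x\in X$ its own summand $P(\lambda,\xi)$, where $\xi$ is the rank of $x$. Definition \ref{DefUniv} is absolute, so Proposition \ref{PropUniv} applies in the extension. It gives a $d$-map $g$ from the union $Q$ of these summands onto $X$. Take $\theta<\kappa$ so large that $o^V$ assumes every value in $Q$ below $\theta$. Then $g\circ o^V$ is a $d$-map from the open set $\{\alpha<\theta:o^V(\alpha)\in Q\}$ onto $X$. This proves (i).

For (ii), Lemma \ref{LemmBouquet} gives a scattered space for each consistent set of formulae in $\lambda$ variables. Apply (i) to the sum of these spaces and pull back the valuations.
\endproof

\section{Products with nonstationary support}\label{SecProd}

In this section we assume $\gch$ and fix a regular cardinal $\mu$ and a limit cardinal $\theta>\mu$. For inaccessible $\lambda$, let $\Cof_\lambda=\{\delta<\lambda^+:{\rm cf}(\delta)=\lambda\}$. A \emph{$\lambda$-model} is an elementary submodel $N$ of a large $H(\chi)$ such that $|N|=\lambda$, $\lambda+1\subset N$, and $N$ is closed under sequences of length less than $\lambda$. Then $V_\lambda\subset N$ and $\delta_N=N\cap\lambda^+\in\Cof_\lambda$. Every stationary subset of $\Cof_\lambda$ contains $\delta_N$ for some $\lambda$-model $N$ containing any given parameter.

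\begin{defi}
A \emph{system} is a sequence $(\QQ_\beta)_{\beta\in I}$, where $I\subset(\mu,\theta)$ is a set of limit cardinals and each $\QQ_\beta\subset H(\beta^{++})$ is a nonempty poset that is ${<}\beta$-closed, adds no $\beta$-sequences of ordinals, and has at most $\beta^+$ elements below each element.

Its \emph{product} $\PP$ consists of the partial functions $p$ on $I$ such that $p(\beta)\in\QQ_\beta$ and $\dom(p)\cap\lambda$ is nonstationary in every inaccessible $\lambda\leq\theta$. We put $q\leq p$ if $\dom(q)\supset\dom(p)$ and $q(\beta)\leq p(\beta)$ for all $\beta\in\dom(p)$.
\end{defi}

If $G\subset\PP$ is generic, $G(\beta)$ is the induced filter on $\QQ_\beta$. The poset $\PP$ is $\mu^+$-closed, and it factors as $\PP\res\nu\times\PP\res[\nu,\theta)$ for every $\nu$. For infinite $\nu$ we have $|\PP\res(\nu+1)|\leq|\nu|^{++}$, while $\PP\res(\nu,\theta)$ is ${<}|\nu|^{+\omega}$-closed, with lower bounds whose domain is the union of the given domains. By Easton's lemma,
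\begin{equation}\label{EqLocal}
V[G]\text{ and }V[G\res(\nu+1)]\text{ have the same subsets of }\nu^+ .
\end{equation}

\subsection{Fusion and lifting}

The lemmas of this subsection adapt arguments from \cite{fm,kap}. Let $\lambda\leq\theta$ be inaccessible and let $\Delta\subset\PP\res\lambda$ be open dense. A condition $t\in\PP\res(\nu,\lambda)$ \emph{reduces $\Delta$ at $\nu$} if $\{r:r\cup t\in\Delta\}$ is dense in $\PP\res(\nu+1)$. Extensions of $t$ then do so too. By the size and closure estimates above, any $t$ can be extended to reduce $|\nu|$ given open dense sets at $\nu$.

\begin{lemma}[Fusion]\label{LemmFusion}
Let $p\in\PP\res\lambda$.
\begin{enumerate}[(i)]
\item Given open dense sets $(\Delta_\nu)_{\nu<\lambda}$, there is $q\leq p$ such that $q\res(\nu,\lambda)$ reduces $\Delta_\nu$ at $\nu$ for club many $\nu$.
\item If $N$ is a $\lambda$-model containing $\PP\res\lambda$ and $p$, there is $q\leq p$ that is \emph{$N$-generic}, that is, $\Delta\cap N$ is predense below $q$ for all open dense $\Delta\in N$.
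\end{enumerate}
\end{lemma}

\proof
For $i<\lambda$ we build decreasing conditions $p_i$ with $p_0=p$, decreasing clubs $C_i$ disjoint from $\dom(p_i)$, and a continuous increasing sequence of infinite ordinals $\nu_i\in C_i$. We require that $p_j\res(\nu_i+1)=p_i\res(\nu_i+1)$ for $i<j$.

At a successor step we may extend $p_i$ above $\nu_i$ in any way, and then choose $C_{i+1}$ and $\nu_{i+1}$. At a limit $j$, let $\nu_j=\sup_{i<j}\nu_i$ and $C_j=\bigcap_{i<j}C_i$, so that $\nu_j\in C_j$. Below $\nu_j$ let $p_j$ be $\bigcup_{i<j}p_i\res(\nu_i+1)$. Above $\nu_j$ let it be a lower bound of the earlier conditions with the least possible domain. Then $\dom(p_j)=\bigcup_{i<j}\dom(p_i)$. This set misses the club $\{\nu_i:i<j\}$ of $\nu_j$, so $p_j$ is a condition. For the same reason $q=\bigcup_{i<\lambda}p_i\res(\nu_i+1)$ is a condition, and it extends every $p_i$.

For (i), reduce $\Delta_{\nu_i}$ at $\nu_i$ in step $i+1$. For (ii), list the open dense sets in $N$ as $(\Delta_\eta)_{\eta<\lambda}$, and in step $i+1$ reduce all $\Delta_\eta$ with $\eta<\nu_i$ at $\nu_i$. By the closure of $N$, every $p_i$ and $C_i$ can be chosen in $N$. For $\eta<\nu_i$, the members of $\Delta_\eta$ of the form $r\cup p_{i+1}\res(\nu_i,\lambda)$ with $r\in\PP\res(\nu_i+1)$ belong to $N$ and are predense below $q$.
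\endproof

An $N$-generic condition forces $\delta_N$ into every club of $\lambda^+$ that has a name in $N$.

\begin{lemma}\label{LemmPres}\
\begin{enumerate}[(i)]
\item Let $\lambda\leq\theta$ be inaccessible, let $V[H]$ be an extension with no new $\lambda$-sequences of ordinals, and let $G\subset\PP\res\lambda$ be generic over $V[H]$. Then every $\lambda$-sequence of ordinals in $V[H][G]$ lies in $V[G]$, and stationary subsets of $\Cof_\lambda$ in $V[H]$ remain stationary in $V[H][G]$.
\item $\PP$ preserves cofinalities and $\gch$.
\end{enumerate}
\end{lemma}

\proof
A \emph{short name} for $f\colon\nu\to{\sf Ord}$ is a set $\sigma\in V$ of at most $\nu$ triples such that $f=\{(\eta,\gamma):(\eta,\gamma,r)\in\sigma\text{ for some }r\in G\}$.

(i) The poset $\PP\res\lambda$ has the same definition in $V[H]$, and Lemma \ref{LemmFusion} holds there. This gives the claim on stationary sets. If $\dot f\in N$ names a $\lambda$-sequence and $G$ contains an $N$-generic condition, then the triples $(\eta,\gamma,r)\in N$ with $r\Vdash\dot f(\eta)=\gamma$ determine that sequence. There are $\lambda$ of them, so they form a set in $V$, which is a short name.

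(ii) Let $\nu$ be regular. We claim that all $f\colon\nu\to{\sf Ord}$ in $V[G]$ have short names using conditions from one set in $V$ of size at most $\nu^+$. If $\nu>\theta$, this holds because $|\PP|\leq\nu$. If $\nu\leq\theta$ is inaccessible, it follows from the proof of (i), since $\PP\res[\nu,\theta)$ adds no $\nu$-sequences: the part above $\nu$ adds no subsets to $\QQ_\nu$, which therefore stays distributive. In the remaining case $\nu\notin I$, so $\PP\res[\nu,\theta)$ is $\nu$-closed. Moreover $\beta=\sup(I\cap\nu)<\nu$, so $\PP\res\nu$ has size at most $\nu$ below some condition in $G$. The claim follows.

So the range of $f$ is covered by a set in $V$ of size $\nu$, and cofinalities are preserved. Counting short names gives $2^\nu=\nu^+$. It also gives $\chi^\nu=\chi^+$, and hence $2^\chi=\chi^+$, for singular $\chi$ of cofinality $\nu$.
\endproof

Now let $\theta=\kappa$ be measurable and let $U$ be a normal measure on $\kappa$. Let $\QQ^U=[\beta\mapsto\QQ_\beta]_U$ if $I\in U$. Otherwise $\QQ^U$ is trivial, and the coordinate $\kappa$ and the sets $B_f$ below are to be omitted.

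\begin{lemma}[Lifting]\label{LemmLift}
Let $G\subset\PP$ be generic, and let $V^*\supset V[G]$ be a forcing extension with the same $\kappa$-sequences of ordinals as $V[G]$. Let $h\in V^*$ be such that $G\times h$ is $\PP\times\QQ^U$-generic over $M_U$. Then $U$ and the sets
\[
B_f=\{\beta\in I:f(\beta)\in G(\beta)\},\qquad f\in V,\ f\colon\kappa\to V_\kappa,\ [f]_U\in h,
\]
generate a normal measure $W$ in $V^*$. The ultrapower of $V[G]$ by $W$ is a lifting $j^*\colon V[G]\to M_U[G^*]$ of $j_U$, where $G^*\in V[G][h]$, $G^*\res\kappa=G$ and $G^*(\kappa)=h$. The models $M_U[G^*]$ and $M_W$ have the same sets of rank less than $j_U(\kappa)$.
\end{lemma}

\proof
Write $j=j_U$. For $p\in\PP$ we have $j(p)\res\kappa=p$ and $\kappa\notin\dom j(p)$. Let $G^*$ be the filter on $j(\PP)$ generated by the conditions $j(p)\cup\{(\kappa,u)\}$ with $p\in G$ and $u\in h$.

An open dense set in $M_U$ has the form $\Delta=[\nu\mapsto\Delta_\nu]_U$ with all $\Delta_\nu$ open dense. Some $q\in G$ is as in Lemma \ref{LemmFusion}(i), and then $j(q)\res(\kappa,j(\kappa))$ reduces $\Delta$ at $\kappa$. As $G\times h$ is generic, there are $p\leq q$ in $G$ and $u\in h$ with $j(p)\cup\{(\kappa,u)\}\in\Delta$. So $G^*$ is generic and $j$ lifts to $j^*$.

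Let $W=\{A\subset\kappa:\kappa\in j^*(A)\}$. Since $V^*$ has no more $\kappa$-sequences than $V[G]$, this is a normal measure in $V^*$. It contains $U$ and the sets $B_f$. Conversely, let $A\in W$ have name $\dot A$. Some $j(p)\cup\{(\kappa,[f]_U)\}$ with $p\in G$ and $[f]_U\in h$ forces $\kappa\in j(\dot A)$. Then
\[
Y=\{\beta\notin\dom(p):p\cup\{(\beta,f(\beta))\}\Vdash\beta\in\dot A\}
\]
belongs to $U$, and $Y\cap B_f\subset A$.

Every element of $M_U[G^*]$ has the form $j^*(f)(\kappa)$, so $j^*$ is the ultrapower map of $V[G]$. The last claim holds because $V[G]$ and $V^*$ have the same functions $\kappa\to V_\kappa$.
\endproof

\subsection{A coherent diamond}

A \emph{diamond at $\alpha$} is a sequence $(D_\delta)_{\delta\in\Cof_\alpha}$ with $D_\delta\subset\delta$ such that $\{\delta:D_\delta=A\cap\delta\}$ is stationary for every $A\subset\alpha^+$. We need diamonds on which all normal ultrapowers agree. We obtain them by fusion, much as perfect set forcing adds diamonds \cite{kan}.

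\begin{prop}\label{PropPrep}
Let $V$ be a linear model. There is an extension $V'$ by ${<}\mu$-closed forcing, preserving cofinalities and $\gch$, and a sequence $(D^\alpha)_\alpha\in V'$, such that the following hold for $\mu<\alpha\leq\theta$.
\begin{enumerate}[(i)]
\item Each $U\in{\lhd}(\alpha)^V$ generates a normal measure $U'$ in $V'$, and $\wp(\alpha^+)\cap M_U\subset M_{U'}$. The map $U\mapsto U'$ is an isomorphism onto ${\lhd}(\alpha)^{V'}$.
\item If $W$ is a normal measure on $\alpha$ in a $\mu^+$-closed forcing extension of $V'$, then $W\cap V'\in V'$ and $\wp(\alpha^+)\cap j_W(V')\subset V'$.
\item If $\alpha$ is inaccessible, then $D^\alpha$ is a diamond at $\alpha$ in $V'$, and $[\beta\mapsto D^\beta]_{U'}=D^\alpha$ for all $U'\in{\lhd}(\alpha)^{V'}$.
\end{enumerate}
\end{prop}

\proof
Let $c$ be generic for $\Add(\mu,1)$. In $V[c]$, let $I$ be the set of limit cardinals of cofinality $\omega$ in $(\mu,\theta)$, and let $\QQ_\beta$ be $H(\beta)$ with the discrete order. Let $G$ be generic for the product $\PP$, and put $V'=V[c][G]$. Then $\Gamma=\bigcup G$ is a function on $I$.

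\medskip\noindent{\sc Measures.}
By the L\'evy--Solovay theorem and Lemma \ref{LemmLift}, $U$ generates a normal measure $U'$ in $V[c][G\res\alpha]$, and the ultrapower embedding lifts. By \eqref{EqLocal}, $U'$ is still a normal measure in $V'$. It follows that $\wp(\alpha^+)\cap M_U\subset M_{U'}$, and that $U\mapsto U'$ preserves $\lhd$.

Let $W$ be as in (ii). By Theorem \ref{TheoGap}, $U=W\cap V\in V$, so $W\cap V'=U'$. In particular $U\mapsto U'$ is onto, and (i) follows by linearity. Also $j_W(V)\subset V$. By \eqref{EqLocal}, applied in $j_W(V)[c]$, every subset of $\alpha^+$ in $j_W(V')$ lies in $j_W(V)[c][\Gamma\res\alpha]$, which is contained in $V'$. This proves (ii).

\medskip\noindent{\sc Scaffolds.}
Work in $V[c]$. A \emph{scaffold} at an inaccessible $\alpha$ consists of a list $(K_\zeta)_{\zeta<\alpha^+}$ of all clubs of $\alpha$ and of surjections $e_\delta\colon\alpha\to\delta$ for $\delta\in\Cof_\alpha$. Choose a scaffold $s^0_\alpha$ at each inaccessible $\alpha\in(\mu,\theta]$. Let $s_\alpha=[s^0\res\alpha]_{U^\alpha_0}$ if $\alpha$ is measurable, and $s_\alpha=s^0_\alpha$ otherwise. This is a scaffold, since ultrapowers contain $H(\alpha^+)$.

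We have $[s\res\alpha]_U=s_\alpha$ for every normal measure $U$ on $\alpha$. For $U=U^\alpha_0$ this is because $U$ concentrates on nonmeasurable cardinals. For any other $U$ it is because $M_U$ contains $U^\alpha_0$ and computes $[s^0\res\alpha]_{U^\alpha_0}$ correctly.

\medskip\noindent{\sc Definition and coherence.}
Fix $\alpha$, use the scaffold $s_\alpha$, and let $\delta\in\Cof_\alpha$. For $\nu<\alpha$, let $n_\delta(\nu)$ be the least element of $I$ above $\nu$ that lies in $K_{e_\delta(\eta)}$ for all $\eta<\nu$. For any set $\sigma$, let $\sigma^G=\{\eta:(\eta,r)\in\sigma\text{ for some }r\in G\res\alpha\}$. There is at most one $z\subset\alpha$ such that
\[
\Gamma(n_\delta(\nu))^G=z\cap\nu\quad\text{for club many }\nu<\alpha .
\]
Let $D^\alpha_\delta=e_\delta[z]$ if there is one, and $D^\alpha_\delta=\varnothing$ otherwise. This definition uses only $s_\alpha$, $G\res\alpha$ and $H(\alpha^+)$. The lifted ultrapower has the same three objects at $\alpha$, so $[\beta\mapsto D^\beta]_{U'}=D^\alpha$.

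\medskip\noindent{\sc Guessing.}
By \eqref{EqLocal} it suffices to consider $\PP\res\alpha$. Let $p$ be a condition, $\dot A$ a name for a subset of $\alpha^+$, and $\dot C$ a name for a club of $\alpha^+$. Take an $\alpha$-model $N$ containing these, $\PP\res\alpha$ and $s_\alpha$, and let $\delta=\delta_N$. Run the construction of Lemma \ref{LemmFusion}(ii) with one addition. In step $i+1$, form
\[
\sigma_i=\{(\eta,r):\eta<\nu_i,\ r\in\PP\res\nu_i,\ r\cup p_i\res(\nu_i,\alpha)\Vdash e_\delta(\eta)\in\dot A\}.
\]
If $n_\delta(\nu_i)\notin\dom(p_i)$, first extend $p_i$ by giving it the value $\sigma_i$ there. This is possible, and stays within $N$, because $\sigma_i\in H(n_\delta(\nu_i))\subset N$. The resulting $q$ forces $\delta\in\dot C$.

The clubs of $\alpha$ in $N$ are the $K_\zeta$ with $\zeta<\delta$. So club many limit $i$ satisfy $\nu_i=i$ and have the following two properties for all $\eta<i$:
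\begin{itemize}
\item $C_\eta=K_{e_\delta(\eta')}$ for some $\eta'<i$;
\item the set of conditions deciding $e_\delta(\eta)\in\dot A$ was reduced at a step before $i$.
\end{itemize}
Fix such an $i$, suppose that $q\in G$, and let $A$ be the value of $\dot A$. By the first property $n_\delta(i)\in C_i$, so $n_\delta(i)\notin\dom(p_i)$ and $\Gamma(n_\delta(i))=\sigma_i$. By the second, each statement $e_\delta(\eta)\in\dot A$ with $\eta<i$ is decided by $r\cup p_i\res(i,\alpha)$ for some $r\in G\res i$. Hence $\sigma_i^G=e_\delta^{-1}[A]\cap i$. Therefore $q$ forces $D^\alpha_\delta=\dot A\cap\delta$.
\endproof

\section{The logics of the normal measure topology}\label{SecNM}

We will attach to each intended normal measure on $\kappa$ a subset of $\kappa^+$, called a seal. A model can have the measure only if it has the seal, and each ultrapower will contain just its own seal and those of its intended predecessors. Until Section \ref{SecMain} the ground model $V$ is the model $V'$ of Proposition \ref{PropPrep}.

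\subsection{Seals}

Let $\alpha\in(\mu,\theta]$ be inaccessible. For $a\subset\alpha^+$ in $V$, $\gamma<\alpha^+$ and $i<2$, put
\[
T(a,\gamma,i)=\big\{\delta\in\Cof_\alpha:\gamma<\delta,\ D^\alpha_\delta=\big(\{3\beta:\beta\in a\}\cup\{3\gamma+1+i\}\big)\cap\delta\big\}.
\]
These sets are stationary. An ordinal $\delta\in T(a,\gamma,i)$ determines $a\cap\delta$, $\gamma$ and $i$.

\begin{defi}[Seal]
A closed set $c\subset\alpha^+$ \emph{obeys} $a$ if, whenever $c$ meets $T(a,\gamma,i)$, we have $\gamma\in c$ iff $i=1$. A \emph{seal} for $a$ is a club of $\alpha^+$ that obeys $a$.

For $X\subset\wp(\alpha^+)$, the poset $\CC_\alpha(X)$ consists of the functions $u$ with $\dom(u)\subset X$ and $|\dom(u)|\leq\alpha$ such that each $u(a)$ is a nonempty closed bounded set obeying $a$. A stronger condition has a larger domain and end-extends each value.
\end{defi}

Only points of cofinality $\alpha$ are constrained. So $\CC_\alpha(X)$ is ${<}\alpha$-closed, and a generic filter $g$ gives a seal $c_a=\bigcup\{u(a):u\in g,\ a\in\dom(u)\}$ for each $a\in X$. For $Y\subset X$ in $V$, the filter $g\res Y=g\cap\CC_\alpha(Y)$ is generic as well. If $|X|\leq\alpha^+$, then $|\CC_\alpha(X)|\leq\alpha^+$. In general $\CC_\alpha(X)$ is $\alpha^{++}$-Knaster, by the $\Delta$-system lemma.

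\begin{lemma}\label{LemmSeal}
The poset $\CC_\alpha(X)$ adds no $\alpha$-sequences of ordinals. Let $\PP$ be the product of any system, and let $G\times g$ be generic for $\PP\res\alpha\times\CC_\alpha(X)$. In $V[G\times g]$, the only seal for $a\in X$ is $c_a$, and no $a\in\wp(\alpha^+)^V\setminus X$ has a seal.
\end{lemma}

\proof
Say that $u$ \emph{allows} $(a,\gamma,i)$ if either $a\notin X$, or else $a\in\dom(u)$, $\gamma<\max u(a)$, and $\gamma\in u(a)$ iff $i=1$. Suppose that this is so. Let $N$ be an $\alpha$-model containing $u,a,\gamma,X,D^\alpha$, with $\delta=\delta_N\in T(a,\gamma,i)$. Build a decreasing sequence $(u_\eta)_{\eta<\alpha}$ of elements of $N$ below $u$ that meets every open dense set in $N$. The union of the domains is $X\cap N$. For $b\in X\cap N$, the union of the sets $u_\eta(b)$ is club in $\delta$. Let $u'(b)$ be this union together with $\delta$.

We check that $u'(b)$ obeys $b$. Suppose that $\delta\in T(b,\gamma',i')$. Then $(\gamma',i')=(\gamma,i)$ and $b\cap\delta=a\cap\delta$, so $b=a$ by elementarity. The requirement now holds because $u$ allows $(a,\gamma,i)$. Thus $u'$ is a condition below all the $u_\eta$.

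Every condition has an extension that allows some triple, so no $\alpha$-sequences are added. Moreover, $u'$ forces $\delta$ into every club with a name in $N$. Hence $T(a,\gamma,i)$ is stationary in $V[g]$ whenever some $u\in g$ allows $(a,\gamma,i)$. By Lemma \ref{LemmPres}, it is stationary in $V[G\times g]$.

Let $c$ be a seal for $a$ in this model. If $a\notin X$, then $c$ meets both $T(a,0,0)$ and $T(a,0,1)$, which is impossible. If $a\in X$, then for each $\gamma$ it meets $T(a,\gamma,i)$, where $i=1$ iff $\gamma\in c_a$. So $c=c_a$.
\endproof

\subsection{The measures of the extension}

Code sets by sets of ordinals in the usual absolute way, using G\"odel pairing and the Mostowski collapse. A \emph{label at $\alpha$} is a set $a\subset\alpha^+$ that codes a triple $(\xi(a),Y(a),t)$, where $\xi(a)$ is an ordinal, $Y(a)\subset\wp(\alpha^+)$, and $t$ is arbitrary. Every model containing $a$ sees that $|\xi(a)|$ and $|Y(a)|$ are at most $\alpha^+$. Put $X_a=Y(a)\cup\{a\}$. The empty set is not a label, and we put $X_\varnothing=\{\varnothing\}$.

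Let $I$ be the set of inaccessible cardinals in $(\mu,\theta)$. For each $\beta\in I$, fix a set $\Lambda_\beta$ of labels $a$ at $\beta$ with $\xi(a)=o(\beta)$. Let $\QQ_\beta$ be the disjoint sum of the posets $\{a\}\times\CC_\beta(X_a)$ for $a\in\Lambda_\beta$. If $\Lambda_\beta$ is empty, use the single summand with $a=\varnothing$. By Lemma \ref{LemmSeal} this is a system. Let $\PP$ be its product.

\begin{prop}\label{PropMain}
Let $\kappa\in(\mu,\theta]$ be measurable. Let $X$ be a set of labels at $\kappa$ such that, for all $a\in X$:
\begin{enumerate}[(i)]
\item if $b\in Y(a)$, then $b\in X$, $Y(b)\subset Y(a)$ and $\xi(b)<\xi(a)$;
\item if $\xi(a)<o(\kappa)$, then $a\in[\beta\mapsto\Lambda_\beta]_U$ for $U=U^\kappa_{\xi(a)}$.
\end{enumerate}
Let $G\times g$ be generic for $\PP\res\kappa\times\CC_\kappa(X)$. In $V^*=V[G\times g]$, the order ${\lhd}(\kappa)$ is isomorphic to $X^-=\{a\in X:\xi(a)<o(\kappa)^V\}$, ordered by the relation $b\in Y(a)$.
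\end{prop}

\proof
By Lemmas \ref{LemmPres} and \ref{LemmSeal}, $V^*$ and $V[G]$ have the same $\kappa$-sequences of ordinals, and $\kappa^+$ is preserved.

\medskip\noindent{\sc Existence.}
Let $a\in X^-$ and $U=U^\kappa_{\xi(a)}$. The model $M_U$ contains $a$, is closed under $\kappa$-sequences, and uses $D^\kappa$ as its diamond at $\kappa$. So $\{a\}\times\CC_\kappa(X_a)$ is a summand of $\QQ^U$. Apply Lemma \ref{LemmLift} with $h_a=\{a\}\times(g\res X_a)$, and call the resulting normal measure $W_a$. In its ultrapower, $a$ is represented by the function that sends $\beta$ to the label chosen by $G(\beta)$. Hence distinct labels give distinct measures.

\medskip\noindent{\sc There are no other measures.}
Let $W$ be a normal measure on $\kappa$ in $V^*$, and let $M'=j_W(V)$. By Proposition \ref{PropPrep}(ii), $U=W\cap V$ is $U^\kappa_\xi$ for some $\xi<o(\kappa)^V$, and $\wp(\kappa^+)\cap M'\subset V$. Define an elementary map $k\colon M_U\to M'$ by $k([f]_U)=[f]_W$.

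The map $k$ fixes all ordinals up to $\kappa$ and all subsets of $\kappa$. So it fixes $H(\kappa^+)$ pointwise, and this set is the same in $M_U$ and $M'$. Therefore $k$ fixes every subset of $H(\kappa^+)$ in $M_U$, and everything coded by such a set. In particular it fixes $D^\kappa$ and all ordinals below $(\kappa^{++})^{M_U}$. Thus $M'$ also uses $D^\kappa$ as its diamond at $\kappa$.

The filter $h'=j_W(G)(\kappa)$ is generic over $M'$. It chooses a summand, with index $a\in M'$ say, and gives a seal for each member of $X_a$. Now $a\in V$, and $a$ has a seal in $V^*$. By Lemma \ref{LemmSeal}, $a\in X$. In particular $a\neq\varnothing$, so
\[
\xi(a)=o(\kappa)^{M'}=k\big(o(\kappa)^{M_U}\big)=k(\xi).
\]
As $a\in M'$, we have $\xi(a)<(\kappa^{++})^{M'}$. By elementarity $\xi<(\kappa^{++})^{M_U}$, so $k(\xi)=\xi$. Hence $\xi(a)=\xi$ and $a\in X^-$.

By (ii), $a\in M_U$. So $k$ fixes $a$, the members of $X_a$, and the conditions in $\CC_\kappa(X_a)$, which have size at most $\kappa$. By Lemma \ref{LemmSeal}, the seal that $h'$ gives for $b\in X_a$ is $c_b$. So each element of $h_a$ is compatible with all elements of $h'$, and $h_a\subset h'$ by genericity. If $[f]_U\in h_a$, then $[f]_W=k([f]_U)=[f]_U\in h'$, that is, $B_f\in W$. Thus $W$ contains all generators of $W_a$, and $W=W_a$.

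\medskip\noindent{\sc The order.}
Let $a,b\in X^-$. Suppose that $b\in Y(a)$, and let $U=U^\kappa_{\xi(b)}$. Since $\xi(b)<\xi(a)$, the ultrapower of $V$ by $U^\kappa_{\xi(a)}$ contains $U$ and the map $f\mapsto[f]_U$ on the functions $f\colon\kappa\to V_\kappa$ of $V$. By Lemma \ref{LemmLift}, $M_{W_a}$ contains these objects, as well as $G$ and $h_a$. It contains $h_b$ because $X_b\subset X_a$. So it contains the set of generators of $W_b$, and $W_b\lhd W_a$.

Conversely, suppose that $W_b\lhd W_a$. Since $c_b\in M_{W_b}$, Lemma \ref{LemmBasic}(ii) gives $c_b\in M_{W_a}$. By Lemma \ref{LemmLift}, $c_b\in V[G\times(g\res X_a)]$. Lemma \ref{LemmSeal}, applied to $X_a$, shows that $b\in X_a$. As $b\neq a$, we have $b\in Y(a)$.
\endproof

\subsection{Main results}\label{SecMain}

We first apply Proposition \ref{PropMain} at all cardinals of an interval at once.

\begin{theorem}\label{TheoFrames}
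Let $V$ be a linear model, $P$ a nonempty frame, and $\mu>|P|$ regular. Suppose that for each $\xi$ less than the height of $P$ there is $\kappa>\mu$ with $o(\kappa)>\xi$. Then there are $\theta$ and an extension by ${<}\mu$-closed forcing, preserving cofinalities and $\gch$, in which the frames $\FF_\alpha$ for $\mu<\alpha<\theta$ are, up to isomorphism, exactly the cones of $P$. There, the same sets of formulae are satisfiable in $P$ and in the interval $(\mu,\theta)$ with the topology $\nm$.
\end{theorem}

\proof
Write $|p|$ for the rank of $p$ in $P$. Let $\lambda_\xi$ be the least cardinal above $\mu$ with $o(\lambda_\xi)>\xi$, and let $\theta=\sup_{p\in P}\lambda_{|p|}$. For each $\alpha\in(\mu,\theta)$, the ordinal $o(\alpha)$ is the rank of some element of $P$. Assume that $P\subset\mu$, and choose recursively a code $a_p\subset\mu$ for the triple $(|p|,\{a_q:q\prec p\},p)$.

Apply Proposition \ref{PropPrep}. Then force with $\PP$, using $\Lambda_\beta=\{a_p:|p|=o(\beta)\}$. At each inaccessible $\alpha\in(\mu,\theta)$, the generic chooses a label $a_{\ell(\alpha)}$ and a generic filter for $\CC_\alpha(X_{a_{\ell(\alpha)}})$.

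Let $\alpha\in(\mu,\theta)$ be measurable in $V$. The embeddings $j_U$ for $U$ on $\alpha$ fix the function $p\mapsto a_p$. So $X=X_{a_{\ell(\alpha)}}$ satisfies the hypotheses of Proposition \ref{PropMain} at $\alpha$, with $X^-=\{a_q:q\prec\ell(\alpha)\}$. By that proposition, \eqref{EqLocal} and Lemma \ref{LemmBasic}(iii), in the final model $\FF_\alpha$ is isomorphic to the cone of $\ell(\alpha)$. Any other $\alpha\in(\mu,\theta)$ remains nonmeasurable by Proposition \ref{PropPrep}, so $\FF_\alpha$ is isomorphic to the cone of a minimal element.

Every $p\in P$ is a value of $\ell$. Indeed, the inaccessible $\beta$ with $o(\beta)=|p|$ are stationary in $\lambda_{|p|}$, so any condition can be extended to choose $a_p$ at one of them. The last claim follows from Lemma \ref{LemmHat}.
\endproof

\begin{theorem}[Classification]\label{TheoClass}
Let $\sf L$ be a consistent normal extension of $\gl$.
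\begin{enumerate}[(i)]
\item If $\sf L$ is the logic of $\nm$ on an interval whose measurable cardinals satisfy $o(\alpha)<\alpha$, then $\sf L$ is Kripke complete. Conversely, let $V$ be a linear model in which $o$ is unbounded. If $\sf L$ is Kripke complete, then it is the logic of such an interval in some extension preserving cofinalities and $\gch$.
\item If $\sf L$ is the logic of $(\theta,\nm)$ and $o$ is finite below $\theta$, then $\sf L$ has the finite model property. Conversely, let $V$ be a linear model with measurable cardinals of every finite order. If $\sf L$ has the finite model property, then it is the logic of such a space in some extension preserving cofinalities and $\gch$.
\end{enumerate}
\end{theorem}

\proof
The first half of each item is Proposition \ref{PropKripke}. For the converses, choose for each formula outside $\sf L$ a frame for $\sf L$ that refutes it, and let $P$ be the disjoint sum of these frames. Apply Theorem \ref{TheoFrames}. No subsets of $P$ are added, so its logic is still $\sf L$. On $(\mu,\theta)$ we have $o(\alpha)<\mu<\alpha$.

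In (ii) the frames can be chosen finite, so $P$ is countable and of height at most $\omega$, and we may take $\mu=\omega_1$. The ordinals up to $\mu$ are then isolated, and adding them does not change the logic.
\endproof

In (ii), cutting the universe at the first inaccessible cardinal $\geq\theta$, if there is one, makes $\sf L$ the logic of $\nm$ on the class of all ordinals.

\begin{cor}\label{CorEqui}
The following statements are equiconsistent over $\zfc$.
\begin{enumerate}[(i)]
\item $\gl$ is complete for the normal measure topology on some ordinal.
\item For every $n<\omega$ there is a cardinal $\kappa$ with $o(\kappa)\geq n$.
\end{enumerate}
\end{cor}

\proof
The formula $\Diamond^n\top$ is consistent with $\gl$, and by Lemma \ref{LemmHat} it holds at $\alpha$ only if $o(\alpha)\geq n$. So (i) implies (ii), as Blass observed. If (ii) holds, then it holds in the linear model of Theorem \ref{TheoInner}. Since $\gl$ has the finite model property, Theorem \ref{TheoClass}(ii) applies.
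\endproof

Finally, we let $\Lambda_\beta$ contain all available labels. Say that $\kappa$ is \emph{capturing} if every subset of $\kappa^+$ lies in $M_U$ for some normal measure $U$ on $\kappa$. M.~Habi\v c and R.~Honz\'{\i}k \cite[Section 2]{hh} show that, under $\gch$, this implies $o(\kappa)=\kappa^{++}$. They also show that it holds in Mitchell's linear model $L[\mathcal U]$ when $\kappa$ is the largest measurable cardinal and $o(\kappa)=\kappa^{++}$. So the hypothesis of the next theorem has exactly the strength of $o(\kappa)=\kappa^{++}$, which is already needed to realize a chain of length $\kappa^{++}$.

\begin{theorem}\label{TheoMitchell}
Let $V$ be a linear model and let $\kappa$ be capturing. A frame $P$ is isomorphic to ${\lhd}(\kappa)$ in some extension preserving cofinalities and $\gch$ if, and only if, $|P|\leq\kappa^{++}$ and $|\down p|\leq\kappa^+$ for all $p\in P$.
\end{theorem}

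\proof
The conditions are necessary by Lemma \ref{LemmBasic}(iii). Conversely, assume them and let $P\subset\kappa^{++}$. We choose labels $a_p$ at $\kappa$ by recursion. Let $Y=\{a_q:q\prec p\}$. The pair $(Y,p)$ is coded by a subset of $\kappa^+$, which lies in the ultrapower by $U^\kappa_\xi$ for all large enough $\xi<\kappa^{++}$. Take such a $\xi$ that is a successor ordinal and exceeds $\xi(a_q)$ for all $q\prec p$. In this ultrapower $\xi=o(\kappa)\leq\kappa^{++}$, and the inequality is strict because $\xi$ is a successor. So the ultrapower contains a label $a_p$ at $\kappa$ coding $(\xi,Y,p)$.

Apply Proposition \ref{PropPrep} with $\mu=\omega$ and $\theta=\kappa$. Each $a_p$ still lies in the ultrapower by the measure of rank $\xi(a_p)$. Let $\Lambda_\beta$ be the set of all labels $a$ at $\beta$ with $\xi(a)=o(\beta)$. Then $X=\{a_p:p\in P\}$ satisfies the hypotheses of Proposition \ref{PropMain}, and $X^-=X$. So $\PP\times\CC_\kappa(X)$ forces ${\lhd}(\kappa)\cong P$.

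This poset adds no $\kappa$-sequences of ordinals beyond those added by $\PP$. It is $\kappa^{++}$-c.c.\ and has size at most $\kappa^{++}$. By Lemma \ref{LemmPres}, it preserves cofinalities and $\gch$.
\endproof

\section{Concluding remarks}

The two topologies studied here behave differently with respect to strong completeness. By Lemma \ref{LemmHat}, a set of formulae satisfied in $\nm$ is satisfied in a frame. So $\gl$ is never strongly complete for $\nm$, as was noted in \cite{gz}, and Theorem \ref{TheoFrames} shows that Kripke satisfiability is the only obstacle. For the Mahlo topology, Theorem \ref{TheoMahlo} shows that there need be no obstacle at all. We do not claim that its hypothesis is optimal, and its method deals with one modality only.

\begin{question}
Is it consistent that the polymodal logic $\glp$ is strongly complete for the sequence formed by the Mahlo topology and its iterated derived topologies?
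\end{question}

The assumption $o(\alpha)<\alpha$ in Proposition \ref{PropKripke} serves to make enough subsets of $\FF_\alpha$ admissible. Under $\gch$ there are only $\alpha^+$ admissible sets, while $\FF_\alpha$ may have $\alpha^{++}$ points.

\begin{question}
Can the logic of the normal measure topology be Kripke incomplete when there are measurable cardinals with $o(\alpha)\geq\alpha$?
\end{question}

\begin{thebibliography}{99}

\bibitem{aba}
M.~Abashidze. Ordinal completeness of the G\"odel--L\"ob modal system (in Russian). In \emph{Intensional Logics and the Logical Structure of Theories}, pages 49--73, 1985.

\bibitem{afd}
J.~P. Aguilera and D.~Fern\'andez-Duque. Strong completeness of provability logic for ordinal spaces. \emph{Journal of Symbolic Logic}, 82(2):608--628, 2017.

\bibitem{as}
J.~P. Aguilera and G.~Stepanov. Completeness of the GL.3 provability logic for the intersection of normal measures. Abstract, TACL 2024.

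\bibitem{akp}
A.~W. Apter, E.~Kaplan, and A.~Poveda. The number of measures on very large measurable cardinals. arXiv:2603.11710, 2026.

\bibitem{bg}
L.~D. Beklemishev and D.~Gabelaia. Topological interpretations of provability logic. In \emph{Leo Esakia on Duality in Modal and Intuitionistic Logics}. Springer, 2014.

\bibitem{bn1}
O.~Ben-Neria. The structure of the Mitchell order -- I. \emph{Israel Journal of Mathematics}, 214(2):945--982, 2016.

\bibitem{bn2}
O.~Ben-Neria. The structure of the Mitchell order -- II. \emph{Annals of Pure and Applied Logic}, 166(12):1407--1432, 2015.

\bibitem{blass}
A.~Blass. Infinitary combinatorics and modal logic. \emph{Journal of Symbolic Logic}, 55(2):761--778, 1990.

\bibitem{esakia}
L.~Esakia. Diagonal constructions, L\"ob's formula and Cantor's scattered spaces (in Russian). In \emph{Studies in Logic and Semantics}, pages 128--143, 1981.

\bibitem{fm}
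S.-D. Friedman and M.~Magidor. The number of normal measures. \emph{Journal of Symbolic Logic}, 74(3):1069--1080, 2009.

\bibitem{gol}
M.~Golshani. Completeness of the G\"odel--L\"ob provability logic for finite derived ordinal topologies. arXiv:2609.29708, 2026.

\bibitem{gsz}
M.~Golshani, G.~Stepanov, and R.~Zoghifard. Strong completeness of provability logic for uncountable languages. arXiv:2602.09470, 2026.

\bibitem{gz}
M.~Golshani and R.~Zoghifard. Completeness of the G\"odel--L\"ob provability logic for the filter sequence of normal measures. \emph{Journal of Symbolic Logic}, published online 2023. arXiv:2110.02786.

\bibitem{gz2}
M.~Golshani and R.~Zoghifard. Strong completeness of provability logic for languages of size at most continuum. arXiv:2611.16753, 2026.

\bibitem{hh}
M.~E. Habi\v c and R.~Honz\'{\i}k. Capturing sets of ordinals by normal ultrapowers. \emph{Annals of Pure and Applied Logic}, 174, 2023. arXiv:1902.10638.

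\bibitem{ham}
J.~D. Hamkins. Gap forcing. \emph{Israel Journal of Mathematics}, 125:237--252, 2001.

\bibitem{jech}
T.~Jech. \emph{Set Theory}. Third millennium edition, Springer, 2003.

\bibitem{kan}
A.~Kanamori. Perfect-set forcing for uncountable cardinals. \emph{Annals of Mathematical Logic}, 19:97--114, 1980.

\bibitem{kap}
E.~Kaplan. The number of normal measures, revisited. arXiv:2507.20466, 2025.

\bibitem{mit}
W.~J. Mitchell. Sets constructed from sequences of measures: revisited. \emph{Journal of Symbolic Logic}, 48(3):600--609, 1983.

\bibitem{seg}
K.~Segerberg. \emph{An Essay in Classical Modal Logic}. Uppsala, 1971.

\bibitem{sheh}
V.~Shehtman. On strong neighbourhood completeness of modal and intermediate propositional logics (Part II). In \emph{JFAK. Essays Dedicated to Johan van Benthem on the Occasion of his 50th Birthday}, 1999.

\bibitem{wit}
J.~Witzany. Possible behaviours of the reflection ordering of stationary sets. \emph{Journal of Symbolic Logic}, 60(2):534--547, 1995.

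\bibitem{wit2}
J.~Witzany. Any behaviour of the Mitchell ordering of normal measures is possible. \emph{Proceedings of the American Mathematical Society}, 124(1):291--297, 1996.

\end{thebibliography}
\end{document}
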